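\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Almost everywhere convergence of Mehler semigroups]
{Almost Everywhere Convergence of Mehler Semigroups with Jumps}
\author{Claude}
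\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the transition semigroup of a L\'evy-driven Ornstein--Uhlenbeck process converges almost everywhere to its initial datum. In finite dimensions we give a necessary and sufficient condition, valid for every drift matrix and every L\'evy noise. When it holds there is convergence for all data in $L^p$, $p>1$, and when it fails the semigroup has the strong sweeping out property. We then settle the question for exponentially stable Mehler semigroups with a symmetric $\al$-stable invariant measure, $0<\al<2$, on an arbitrary separable Banach space. Convergence holds for all bounded data precisely when $\al\ge1$, the noise is non-degenerate, and the measure is finite-dimensional. Thus the pointwise convergence theorem for the Gaussian Mehler semigroup has no infinite-dimensional stable analogue.
\end{abstract}

\maketitle

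\section{Introduction}

A skew convolution identity $\mu=S(t)\mu*\rho_t$ on a Banach space gives rise to the Mehler semigroup
$$P_tf(x)=\int f(S(t)x+y)\,\rho_t(dy),$$
which solves the Kolmogorov equation of a linear stochastic evolution equation with L\'evy noise \cite{BRS, FR, PZ}. Applebaum and van Neerven \cite{AvN}, extending \cite{CMG, vN, Pesz}, showed that in both the Gaussian and the pure jump case $P_t$ is obtained by second quantisation. Their motivation was the body of analytic results that this representation yields for Gaussian noise, and one would like to know which properties of the Gaussian semigroup survive when there are jumps. Here we take up a basic one: does $P_tf$ converge to $f$ almost everywhere as $t\to0$?

For Gaussian noise the question has a long history. For symmetric semigroups the answer is affirmative for $f\in L^p$, $p>1$, in every dimension, finite or infinite, by the maximal theorem of Rota and Stein \cite{Rota, Stein}. Le Merdy and Xu \cite{LMX} extended that theorem to analytic semigroups of positive contractions. In finite dimensions, weak type $(1,1)$ estimates go back to Muckenhoupt and Sj\"ogren \cite{Mu, Sj}. Non-symmetric drifts were treated by Mauceri and Noselli \cite{MN}, and Casarino, Ciatti and Sj\"ogren \cite{CCS} covered all stable drift matrices with non-degenerate noise. For the behaviour of the $L^1$ estimates in high dimensions see \cite{Bo, WYZ}. With jumps, the closest results known to us concern convolution powers on $\Z$. Bellow, Jones and Rosenblatt \cite{BJR} and Losert \cite{Los} showed that their almost everywhere convergence is governed by the angular ratio of the Fourier transform.

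We prove two theorems. The first, Theorem \ref{thm:finite}, concerns the equation $dX=BX\,dt+dL$ in $\R^d$, with any matrix $B$ and any L\'evy process $L$ with symbol $\psi$. It says that almost everywhere convergence is equivalent to
$$|B^*\xi|+|\Im\psi(\xi)|\le C(1+\Re\psi(\xi)).$$
This condition gives convergence for all $f\in L^p$, $p>1$. Without it there are sets $A$ of arbitrarily small measure with $\limsup P_{t_n}\one_A=1$ almost everywhere along some sequence $t_n\to0$. We then say that the semigroup {\it sweeps out}.

The second, Theorem \ref{thm:stable}, shows that for stable noise the dimension is itself an obstruction. The simplest case is Mehler's formula for a symmetric $\al$-stable measure $\mu\neq\delta_0$,
\begin{equation}\label{eq:mehler}
P_tf(x)=\int f\big(e^{-t}x+(1-e^{-\al t})^{1/\al}y\big)\,\mu(dy).
\end{equation}
For $\al=2$ this converges almost everywhere for all bounded $f$, whatever $\mu$ may be. For $\al<2$ it does so if and only if $\al\ge1$ and $\mu$ lives on a finite-dimensional subspace. The theorem gives the corresponding classification for every exponentially stable drift, with no assumption on the spectral measure of $\mu$ or on the geometry of the Banach space. In particular the semigroup of the stochastic heat equation with stable noise sweeps out.

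All the divergence proofs look for an observable which the drift moves much farther than the noise does. Linear functionals do this when the noise is too weak. In infinite dimensions they need not, and we use two further mechanisms. If the drift is unbounded, the heavy tails produce a large displacement on at least one of many separated time scales. If it is bounded, the Dvoretzky--Rogers lemma supplies a quadratic form which is almost additive over the jumps. Such a form behaves like a stable variable of index $\al/2<1$, and below index one the drift dominates.

The convergence proof follows Stein's idea \cite[Chapter III]{Stein} of combining the ergodic maximal theorem with $L^2$ bounds for time derivatives; the version we need is in the appendix. The use of rotating Fourier phases to produce divergence is familiar from \cite{BJR, Los}. We prove nothing at the endpoint $p=1$.

\vspace{5pt}

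{\it Notation}. $E$ is a separable real Banach space with dual $E^*$, and $|\cdot|$ is the Euclidean norm, or the Lebesgue measure of a set. The letters $c$ and $C$ stand for positive constants that may change from line to line. By $Z$ we denote a real random variable with $\E e^{i\lambda Z}=e^{-|\lambda|^\al}$. A variable distributed as $\sigma Z$ is said to have {\it scale} $\sigma$. For $\al<2$ we have $\P(|Z|>R)\le CR^{-\al}$ for all $R>0$, and $\P(|Z|>R)\ge cR^{-\al}$ for $R\geq1$.

\section{Mehler semigroups and sweeping out}\label{sec:general}

The transition measures may be singular. We therefore work with sequences of times, so that the choice of a version of $f$ plays no role.

\begin{definition}
A transition semigroup $(P_t)$ on a measure space {\em converges pointwise} on a class of functions if $P_{t_n}f\to f$ almost everywhere for every $f$ in the class and every sequence $t_n\to0$. It {\em sweeps out} if for every $\e>0$ there are a set $A$ of measure less than $\e$ and a sequence $t_n\to0$ such that $\limsup_nP_{t_n}\one_A=1$ almost everywhere.
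\end{definition}

For the rest of this section let $(S(t))$ be a $C_0$-semigroup on $E$ and let $\mu$, $\rho_t$ be Borel probability measures with
\begin{equation}\label{eq:skew}
\mu=S(t)\mu*\rho_t,\qquad t\ge0,
\end{equation}
where $\widehat\mu$ has no zeros. In the language of \cite{AvN}, each $S(t)$ is a skew operator for the pair $(\mu,\mu)$. Let $(P_t)$ be the associated Mehler semigroup. We say that a point $x$ {\it $\e$-reaches} a Borel set $C$ if $P_t\one_C(x)>1-\e$ for some rational $t\in(0,\e)$.

\begin{lemma}\label{lem:select}
Suppose that for every $\e\in(0,1)$ there is $K\ge1$ with the following property. For every $M$ there are a countable family of Borel sets $C_k$ with $\sum_k\mu(C_k)\le K$, and a Borel set $G$ with $\mu(G)>1-\e$, such that every $x\in G$ $\e$-reaches $C_k$ for at least $M$ indices $k$. Then $(P_t)$ sweeps out.
\end{lemma}

\begin{proof}
Put $\eta=\e/(4K)$ and take $M$ with $(1-\eta)^M\le\e/4$. Keep each index independently with probability $\eta$, and let $A$ be the union of the sets kept. The expectation of
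$$\mu(A)+\mu\{x\in G:\ x\text{ does not $\e$-reach }A\}$$
is at most $\e/2$. Hence there are a set $A$ with $\mu(A)<\e$ and a finite set $J\subset(0,\e)$ such that $\max_{t\in J}P_t\one_A>1-\e$ outside a set of measure $2\e$. Apply this with $\e2^{-j}$, $j\ge1$, and take the union of the sets $A$ and the union of the sets $J$. The Borel--Cantelli lemma completes the proof.
\end{proof}

For a continuous function $F:E\to\R$ and $\delta>0$ put
$$C_k(F,\delta)=\{x:\ |F(x)-k\delta|<2\delta\},\qquad k\in\Z.$$
Every point belongs to at most four of these sets.

\begin{lemma}\label{lem:reach}
Let $0<\tau<\e$, let $x\in E$, and let $I$ be the closed interval with endpoints $F(x)$ and $F(S(\tau)x)$. Suppose that
$$\rho_t\{y:\ |F(S(t)x+y)-F(S(t)x)|>\delta\}<\e$$
for all $t\in(0,\tau]$ for which $F(S(t)x)$ is within $\delta$ of $I$. Then $x$ $\e$-reaches $C_k(F,\delta)$ whenever $k\delta\in I$.
\end{lemma}

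\begin{proof}
By the intermediate value theorem there is a rational $t\in(0,\tau]$ with $|F(S(t)x)-k\delta|<\delta$. The hypothesis applies to this $t$.
\end{proof}

\section{Pointwise convergence: the finite-dimensional case}\label{sec:finite}

Let $B$ be a real $d\times d$ matrix and let $L$ be a L\'evy process in $\R^d$ with $\E e^{i\la L(t),\xi\ra}=e^{-t\psi(\xi)}$, Gaussian covariance $Q$ and L\'evy measure $\nu$. Put
$$P_tf(x)=\E f(X_t^x),\qquad X_t^x=e^{tB}x+\int_0^te^{sB}\,dL(s).$$
No invariant probability measure is assumed, and in this section `almost everywhere' refers to Lebesgue measure. With $\xi_t=e^{tB^*}\xi$ we have
\begin{equation}\label{eq:theta}
\E e^{i\la X_t^x,\xi\ra}=e^{\Theta(t,x,\xi)},\qquad
\Theta(t,x,\xi)=i\la x,\xi_t\ra-\int_0^t\psi(\xi_s)\,ds.
\end{equation}
The L\'evy--Khintchine formula gives
$$\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)=\la Q\xi,\eta\ra-\int(e^{i\la y,\xi\ra}-1)(e^{i\la y,\eta\ra}-1)\,\nu(dy).$$
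By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le2\sqrt{\Re\psi(\xi)\,\Re\psi(\eta)}.
\end{equation}
In particular the even function $\sqrt{\Re\psi}$ is subadditive.

\begin{theorem}\label{thm:finite}
Consider the condition that, for some constant $C$,
\begin{equation}\label{eq:sector}
|B^*\xi|+|\Im\psi(\xi)|\le C(1+\Re\psi(\xi)),\qquad\xi\in\R^d.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:sector} holds, then $(P_t)$ converges pointwise on $L^p(\R^d)$ for all $1<p\le\infty$. Moreover, for every ball $K$ and every countable $J\subset(0,1]$,
\begin{equation}\label{eq:max}
\big\|\sup_{t\in J}|P_tf|\big\|_{L^p(K)}\le C_{p,K}\|f\|_{L^p(\R^d)},
\end{equation}
with a constant independent of $J$.
\item If \eqref{eq:sector} fails, then $(P_t)$ sweeps out.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\omega(\xi)=1+\Re\psi(\xi)$.

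(1) We first remove the large jumps. Let $(P_t^0)$ be the semigroup obtained by deleting from $L$ the jumps of size greater than one. This changes $\psi$ by a bounded function, so \eqref{eq:sector} is preserved. Let $\pi_t$ be the law of the contribution of the deleted jumps to $X^x_t$, and put $\lambda=\nu\{|y|>1\}$. Considering the event that no such jump occurs in $(t,1]$, we see that $\pi_t\le e^\lambda\pi_1$ for $t\le1$. Therefore
$$\sup_{t\in J}P_t|f|\le e^\lambda\int\sup_{t\in J}P_t^0|f(\cdot+z)|\,\pi_1(dz).$$
By Minkowski's inequality it suffices to prove \eqref{eq:max} when $\nu$ is carried by the unit ball. In that case $\psi$ is smooth, its derivatives of each order $\ge2$ are bounded, $|\nabla\psi|\le C\sqrt\omega$, and $\Re\psi(\eta)\le C|\eta|^2$.

Fix $\xi$, let $0<t\le1$, and abbreviate $\omega=\omega(\xi)$ and $b=\omega(1+t\omega)$. By \eqref{eq:sector}, $|\partial_t^k\xi_t|\le C_k\omega$ for all $k\ge1$. Subadditivity then gives
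$$\big|\sqrt{\omega(\xi_t)}-\sqrt\omega\,\big|\le C|\xi_t-\xi|\le Ct\omega.$$
This has two consequences. First, $\omega(\xi_s)\ge\omega/4$ for $s\le c/\sqrt\omega$, and so
$$\int_0^t\Re\psi(\xi_s)\,ds\ge c\min(t\omega,\sqrt\omega)-1\ge c\sqrt{t\omega}-C.$$
Secondly, $|\psi(\xi_t)|\le C\omega(\xi_t)\le Cb$. For $k\ge1$ the chain rule yields $|\partial_t^k\psi(\xi_t)|\le C_k(\sqrt b\,\omega+\omega^k)\le C_kb^{k+1}$. Thus for $k\geq1$ the function $\partial_t^k\Theta$ is affine in $x$, with coefficients bounded by $C_kb^k$. It follows that for $k\ge1$
$$(t\partial_t)^ke^{\Theta}=e^{i\la x,\xi_t\ra}\sum_{|\gamma|\le k}x^\gamma m_{k,\gamma}(t,\xi),$$
where
$$|m_{k,\gamma}(t,\xi)|\le C_k\big(tb+(tb)^k\big)e^{-c\sqrt{t\omega}}\le C_k\,t\omega\,e^{-c'\sqrt{t\omega}}.$$
In particular $\int_0^1|m_{k,\gamma}(t,\xi)|^2\,dt/t$ is bounded uniformly in $\xi$. By Fourier inversion and \eqref{eq:theta},
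$$(t\partial_t)^kP_tf(x)=\sum_{|\gamma|\le k}x^\gamma\,\big(m_{k,\gamma}(t,D)f\big)(e^{tB}x)$$
for Schwartz functions $f$, where $m(t,D)$ is the Fourier multiplier with symbol $m(t,\cdot)$. Plancherel's theorem and density now show, for all $f\in L^2(\R^d)$, that $t\mapsto P_tf$ is smooth from $(0,1]$ to $L^2(K)$ and that
$$\int_0^1\|(t\partial_t)^kP_tf\|_{L^2(K)}^2\,\frac{dt}t\le C_{k,K}\|f\|_2^2,\qquad k\ge1.$$
On $L^1(\R^d)$ the semigroup is strongly continuous, with $\|P_t\|=e^{-t\operatorname{tr}B}$. Hence Proposition \ref{prop:app} gives \eqref{eq:max} for $p<\infty$; for $p=\infty$ it is trivial.

Convergence is clear for $f\in C_c(\R^d)$, and \eqref{eq:max} extends it to $L^p$ for $p<\infty$. If $f$ is bounded, apply this to $f\one_{\{|y|\le R\}}$ and note that $\P(|X_t^x|>R)\to0$ when $|x|<R$.

(2) Choose vectors $\xi^n$ such that $V_n=|B^*\xi^n|+|\Im\psi(\xi^n)|$ satisfies $V_n/\omega(\xi^n)\to\infty$. Along a subsequence, the affine functions
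$$x\mapsto V_n^{-1}\big(\la x,B^*\xi^n\ra-\Im\psi(\xi^n)\big)$$
converge to an affine function $\ell$ that is not identically zero. Fix $M$ and $R$. For $t\le M/V_n$ we have $|\xi_t^n-\xi^n|\le CM$ and $|\xi^n_t-\xi^n-tB^*\xi^n|\le CM^2/V_n$. By \eqref{eq:cs}, also $|\psi(\xi^n_t)-\psi(\xi^n)|\le C_M\sqrt{\omega(\xi^n)}$. Hence
$$\Theta(s/V_n,x,\xi^n)=i\la x,\xi^n\ra+is\ell(x)+o(1),$$
uniformly for $0\le s\le M$ and $|x|\le R$. By \eqref{eq:theta} this implies, with the same uniformity,
\begin{equation}\label{eq:phase}
\E\big|e^{i\la X^x_{s/V_n},\xi^n\ra}-e^{i\la x,\xi^n\ra+is\ell(x)}\big|^2\to0.
\end{equation}

Given $\e,\eta>0$, choose $\kappa>0$ such that $G=\{|x|\le R:\ |\ell(x)|\ge\kappa\}$ omits measure less than $\e$ from the ball. Put $M=2\pi/\kappa$. There is a finite set $\Sigma\subset(0,M]$ such that $\{e^{is\ell(x)}:s\in\Sigma\}$ is $\eta$-dense in the unit circle for every $x\in G$. By averaging over the circle, we find a unimodular $w_n$ for which
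$$A_n=\{|y|\le R+1:\ |e^{i\la y,\xi^n\ra}-w_n|<2\eta\}$$
has measure at most $C_R\eta$. Take $\eta$ with $C_R\eta<\e$. As $t\to0$, $\P(|X_t^x|>R+1)\to0$ uniformly for $|x|\le R$. Together with \eqref{eq:phase} this shows that, for large $n$, we have $M/V_n<\e$ and
$$\max_{s\in\Sigma}P_{s/V_n}\one_{A_n}>1-\e\quad\text{on }G.$$
Apply this with $R=j$ and $\e2^{-j}$, $j\geq1$, take unions, and use the Borel--Cantelli lemma.
\end{proof}

\begin{example}
For $B=0$ the theorem says that a convolution semigroup converges pointwise if and only if $|\Im\psi|\le C(1+\Re\psi)$. For centred Gaussian noise the condition reads $\ker Q\subseteq\ker B^*$. For rotation invariant $\al$-stable noise and $B\ne0$ it reads $\al\ge1$.
\end{example}

\section{Pointwise convergence: the stable case in Banach spaces}\label{sec:stable}

We return to \eqref{eq:skew} and assume that $\mu\ne\delta_0$ is symmetric $\al$-stable, $0<\al\le2$. For $\xi\in E^*$, {\it the symbol $\|\xi\|$ denotes the scale of $\xi$ under $\mu$}, so that $\widehat\mu(\xi)=\exp(-\|\xi\|^\al)$. Let $\X$ be the completion of $E^*$ in this (quasi-)norm, after null vectors have been factored out. By \eqref{eq:skew}, the operators $S(t)^*$ induce contractions $T_t$ on $\X$, and
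$$\widehat{\rho_t}(\xi)=e^{-n_t(\xi)},\qquad n_t(\xi)=\|\xi\|^\al-\|T_t\xi\|^\al.$$
The function $t\mapsto n_t(\xi)$ is non-decreasing and bounded by $\|\xi\|^\al$. Convergence in $\X$ is convergence in $\mu$-probability, so $(T_t)$ is strongly continuous. For $\al\ge1$ the space $\X$ is a Banach space, and we let $\mathcal A$ be the generator of $(T_t)$. We say that the drift is {\it exponentially stable} if $\|T_{t_1}\|<1$ for some $t_1>0$. We say that the noise is {\it non-degenerate} if $\liminf_{t\to0}n_t(\xi)/t>0$ for all non-zero $\xi\in\X$.

\begin{theorem}\label{thm:stable}
Let $0<\al<2$ and suppose that the drift is exponentially stable. If $\mu$ is carried by a finite-dimensional subspace, $\al\ge1$, and the noise is non-degenerate, then $(P_t)$ converges pointwise on $L^\infty(\mu)$. In every other case $(P_t)$ sweeps out.
\end{theorem}

The proof rests on four propositions, of which only the last uses exponential stability. We recall some standard facts for $\al<2$; see \cite{Lin}. There is a finite symmetric measure $m$ on the unit sphere of $E$ with $\|\xi\|^\al=\int|\la v,\xi\ra|^\al\,m(dv)$. Thus $\X$ is a subspace of $L^\al(m)$. The L\'evy measure $\nu$ of $\mu$ is the image of $c_\al s^{-1-\al}\,ds\,m(dv)$ under $(s,v)\mapsto sv$. Consequently, if $h\ge0$ is positively homogeneous of degree one, then
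\begin{equation}\label{eq:tail}
\nu\{h>u\}=cu^{-\al}\int h^\al\,dm,\qquad
\int_{\{h\le u\}}h^2\,d\nu=Cu^{2-\al}\int h^\al\,dm,
\end{equation}
with constants depending only on $\al$.

We start with the information given by a single linear functional.

\begin{proposition}\label{prop:linear}
Let $0<\al\le2$. If $(P_t)$ does not sweep out, then there are $t_0,C_0>0$ such that
\begin{equation}\label{eq:S}
\|T_t\xi-\xi\|^\al\le C_0\,n_t(\xi),\qquad \xi\in\X,\ 0<t\le t_0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are no such constants. Given $\e,\delta>0$, we can then find $\tau<\e$ and $\xi\in E^*$ with $\|T_\tau\xi-\xi\|=1$ and $n_\tau(\xi)\le\delta^{2\al}$. For $t\le\tau$ we have $\rho_t\{|\xi|>\delta\}\le\P(|Z|>1/\delta)$, which is less than $\e$ for small $\delta$. Choose $a>0$ with $\P(|Z|>a)>1-\e$. The set $G=\{x:|\la S(\tau)x-x,\xi\ra|>a\}$ has measure greater than $1-\e$. By Lemma \ref{lem:reach}, each of its points $\e$-reaches at least $a/\delta-1$ of the sets $C_k(\xi,\delta)$. Since $\delta$ is arbitrarily small, Lemma \ref{lem:select} applies with $K=4$.
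\end{proof}

\begin{proposition}\label{prop:small}
If $\al<1$ and $T_t\ne I$ for some $t$, then $(P_t)$ sweeps out.
\end{proposition}

\begin{proof}
Otherwise \eqref{eq:S} holds. Fix $\xi\in E^*$ and $t>0$, and let $\Delta_i(v)$ be the increment of $r\mapsto\la S(r)v,\xi\ra$ over $[it/n,(i+1)t/n]$. Applying \eqref{eq:S} to $T_{it/n}\xi$ and summing gives, for large $n$,
$$\int\sum_{i<n}|\Delta_i(v)|^\al\,m(dv)\le C_0\,n_t(\xi).$$
If $\la S(t)v-v,\xi\ra\neq0$, the integrand is at least $(\max_i|\Delta_i(v)|)^{\al-1}|\la S(t)v-v,\xi\ra|$. This tends to infinity with $n$, by uniform continuity. Fatou's lemma forces $\la S(t)v-v,\xi\ra=0$ for $m$-almost all $v$. Hence $T_t=I$ for all $t$, a contradiction.
\end{proof}

For $\al\ge1$ the inequality \eqref{eq:S} may well hold in infinite dimensions; it does for \eqref{eq:mehler}. The next two arguments therefore use many functionals at once.

\begin{proposition}\label{prop:unbounded}
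If $1\le\al<2$ and $\mathcal A$ is unbounded, then $(P_t)$ sweeps out.
\end{proposition}

\begin{proof}
We may assume \eqref{eq:S}. For $\tau>0$ let $H=\tau^{-1}\int_0^\tau T_s\,ds$. If $\|(I-H)^2\|<1$, then $H(2I-H)$ is invertible and $H$ is surjective. As $H$ maps into the domain of $\mathcal A$, this would make $\mathcal A$ bounded. So $\|(I-H)^2\|\ge1$, and there are $s,t\in(0,\tau]$ and $\xi\in E^*$ with $\|\xi\|=1$ and $\|(T_s-I)(T_t-I)\xi\|\ge\frac12$. If $\tau\le t_0$, then \eqref{eq:S} shows that $\zeta=(T_t-I)\xi$ satisfies $n_\tau(\zeta)\ge2c_0$, where $c_0=2^{-\al-1}/C_0$.

Fix $\e$ and start from $\tau_1<\min(\e,t_0)$. Inductively we obtain $\tau_1>\tau_2>\cdots$, times $s_j\in(0,\tau_j]$ and functionals $\xi_j\in E^*$ with $\|\xi_j\|=1$, such that $\zeta_j=(T_{s_j}-I)\xi_j$ satisfies
$$n_{\tau_j}(\zeta_j)\ge2c_0,\qquad n_{\tau_{j+1}}(\zeta_j)\le2^{-j}c_0.$$
Let $\Lambda\geq1$, let $R$ be large, and put $J=\lceil\Lambda R^\al\rceil$. By \eqref{eq:skew}, a random vector $X$ with law $\mu$ can be written as an independent sum $Y_0+Y_1+\dots+Y_{J+1}$, where
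$$Y_0\sim S(\tau_1)\mu,\qquad Y_j\sim S(\tau_{j+1})\rho_{\tau_j-\tau_{j+1}}\ \ (1\le j\le J),\qquad Y_{J+1}\sim\rho_{\tau_{J+1}}.$$
Put $U_j=Y_0+\dots+Y_j$. Then $X-U_j$ has law $\rho_{\tau_{j+1}}$. The $\al$-th power of the scale of $\la Y_j,\zeta_j\ra$ is $n_{\tau_j}(\zeta_j)-n_{\tau_{j+1}}(\zeta_j)\ge c_0$. By symmetry,
$$\P\big(|\la U_j,\zeta_j\ra|>2R\,\big|\,Y_0,\dots,Y_{j-1}\big)\ge\tfrac12\P(|\la Y_j,\zeta_j\ra|>2R)\ge cR^{-\al}.$$
Moreover $\P(|\la X-U_j,\zeta_j\ra|>R)\le C2^{-j}R^{-\al}$. Therefore the set $G=\{x:\max_{j\le J}|\la x,\zeta_j\ra|>R\}$ satisfies
$$\mu(G)\ge1-e^{-c\Lambda}-CR^{-\al}.$$
Fix $\Lambda$, depending on $\e$, so that $\mu(G)>1-\e$ for all large $R$.

Choose $\delta$ with $\P(|Z|>\delta)<\e$, and consider the sets $C_k(\xi_j,\delta)$ with $j\le J$ and $|k\delta|\ge R/4$. For $R\ge16\delta$ such a set lies in $\{|\xi_j|\ge R/8\}$. The sum of their measures is thus at most $4J\,\P(|Z|\ge R/8)\le C\Lambda$, uniformly in $R$. If $x\in G$, then for some $j$ the interval between $\la x,\xi_j\ra$ and $\la S(s_j)x,\xi_j\ra$ is longer than $R$. It contains at least $R/(2\delta)-2$ points $k\delta$ with $|k\delta|\ge R/4$. Since $n_t(\xi_j)\le1$ for all $t$, Lemma \ref{lem:reach} shows that $x$ $\e$-reaches the corresponding sets. As $R$ is arbitrarily large, Lemma \ref{lem:select} applies.
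\end{proof}

\begin{proposition}\label{prop:bounded}
Let $1\le\al<2$. If $\mathcal A$ is bounded, the drift is exponentially stable, and $\dim\X=\infty$, then $(P_t)$ sweeps out.
\end{proposition}

\begin{proof}
Put $\beta=\al/2<1$ and fix $t_1$ with $\|T_{t_1}\|<1$. We shall use a large integer $N$ and a small time $\tau=t_1/n$, with $n$ an integer. All constants below are independent of $N$ and $\tau$.

For a bounded operator $V:E\to\R^N$ write $[V]^\al=\int|Vv|^\al\,m(dv)$. Let $g$ be a standard Gaussian vector in $\R^N$. Then $\E|\la w,g\ra|^q=\gamma_q|w|^q$, with $\gamma_q$ independent of $N$, and so
\begin{equation}\label{eq:gauss}
\gamma_\al[V]^\al=\E\|V^*g\|^\al.
\end{equation}
The same identity with $q=\beta$, followed by Jensen's inequality, gives
\begin{equation}\label{eq:moment}
\int|Vx|^\beta\,\mu(dx)\le C[V]^\beta,\qquad
\int|Vy|^\beta\,\rho_t(dy)\le C\big([V]^\al-[VS(t)]^\al\big)^{1/2}.
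\end{equation}

{\it Step 1: a Euclidean structure.} By the Dvoretzky--Rogers lemma \cite[Lemma 1.3]{DJT}, every $2N$-dimensional normed space contains vectors $\xi_1,\dots,\xi_N$ with $\|\xi_i\|\ge\frac12$ and $\|\sum a_i\xi_i\|\le|a|$ for all $a\in\R^N$. We choose such vectors in $E^*$. Since $\al\le2$, Minkowski's inequality shows that $(\sum\xi_i^2)^{1/2}$ has norm at least $\sqrt N/2$ in $L^\al(m)$. Dividing by this norm, we obtain an operator $U=(\eta_1,\dots,\eta_N):E\to\R^N$ with
\begin{equation}\label{eq:DR}
[U]=1,\qquad\|U^*a\|\le2N^{-1/2}|a|\quad(a\in\R^N).
\end{equation}

{\it Step 2: a quadratic form that moves.} Regard $U_k=(\mathcal A^k\eta_1,\dots,\mathcal A^k\eta_N)$ as an element of $L^\al(m;\R^N)$. Gaussian averaging as in \eqref{eq:gauss} shows that its norm is at most $\|\mathcal A\|^k$. Hence
$$\ell=\sum_{k\ge0}\frac{t_1^k}{k!}\big(|U_k|+|U_{k+1}|\big)$$
satisfies $\int\ell^\al\,dm\le C$. For $m$-almost all $v$ we have $US(r)v=\sum_kr^kU_k(v)/k!$ for rational $r\in[0,t_1]$, and then for all $r\in[0,t_1]$ by continuity. So $f_v(r)=|US(r)v|^2$ is Lipschitz on $[0,t_1]$ with constant $2\ell(v)^2$. Its increments $\Delta_i(v)=f_v((i+1)\tau)-f_v(i\tau)$ therefore satisfy, where $\ell(v)>0$,
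$$\sum_{i<n}|\Delta_i(v)|^\beta\ge(2\ell(v)^2\tau)^{\beta-1}|f_v(t_1)-f_v(0)|.$$
By \eqref{eq:gauss}, $[US(t_1)]\le\|T_{t_1}\|$. Using H\"older's inequality we get
\begin{align*}
1-\|T_{t_1}\|^\al&\le\int|f_v(t_1)-f_v(0)|^\beta\,m(dv)\\
&\le\Big(\int_{\{\ell>0\}}\ell^{\al-2}|f_v(t_1)-f_v(0)|\,m(dv)\Big)^\beta\Big(\int\ell^\al\,dm\Big)^{1-\beta}.
\end{align*}
Thus $\sum_{i<n}\int|\Delta_i|^\beta\,dm\ge c\tau^{\beta-1}$, and one of the $n$ terms is at least $c\tau^\beta$. Fix such an $i$ and put
$$W=US(i\tau),\qquad F(x)=|Wx|^2,\qquad q(x)=F(S(\tau)x)-F(x).$$
Then $[W]\le1$, and $W$ satisfies the second inequality in \eqref{eq:DR}. Moreover
\begin{equation}\label{eq:move}
\int|q|^\beta\,dm\ge c\tau^\beta,\qquad [W]^\al-[WS(t)]^\al\le C\tau\quad(t\le\tau).
\end{equation}
The last estimate holds because $|Wv-WS(t)v|\le t\ell(v)$ for $m$-almost all $v$.

{\it Step 3: the displacement.} We claim that for all $a,R>0$
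\begin{equation}\label{eq:anti}
\mu\{|q|<a\tau\}\le Ca+CR^{-\al}+\frac{CR^{4-2\al}}{(a\tau)^2N^{\al/2}}.
\end{equation}
Write $q(x)=\la W_-x,W_+x\ra$ with $W_\pm=WS(\tau)\pm W$. Then $[W_\pm]\le2$ and $\|W_\pm^*b\|\le4N^{-1/2}|b|$ for $b\in\R^N$. Let $(y_j)$ be the points of a Poisson random measure on $E$ with intensity $\nu$, and let $(\e_j)$ be independent random signs. Let $X^\eta=\sum\e_jy_j$, summed over the finitely many points whose norm in $E$ exceeds $\eta$. As $\eta\to0$, the law of $q(X^\eta)$ converges to the law of $q$ under $\mu$. With sums over the same points,
$$q(X^\eta)=D^\eta+O^\eta,\qquad D^\eta=\sum_jq(y_j),\qquad O^\eta=\sum_{j\ne k}\e_j\e_k\la W_-y_j,W_+y_k\ra.$$

By \eqref{eq:tail}, $\nu\{|q|>u\}=cu^{-\beta}\int|q|^\beta\,dm$. Since $\beta<1$, the variables $D^\eta$ converge almost surely to a variable $D$. By \eqref{eq:move},
$$|\E e^{i\lambda D}|=\exp\Big(-\int(1-\cos\lambda q)\,d\nu\Big)\le\exp(-c|\lambda\tau|^\beta).$$
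So $D$ has a density bounded by $C/\tau$, and $\P(|D|\le2a\tau)\le Ca$.

Let $\Omega_R$ be the event that $|W_\pm y_j|\le R$ for all $j$ and both signs. By \eqref{eq:tail} its complement has probability at most $CR^{-\al}$. For $b\in\R^N$, \eqref{eq:tail} also gives
$$\int_{\{|W_-y|\le R\}}\la W_-y,b\ra^2\,\nu(dy)\le C(R|b|)^{2-\al}\|W_-^*b\|^\al\le CR^{2-\al}N^{-\al/2}|b|^2.$$
Average over the signs, and use that the second factorial moment measure of $(y_j)$ is $\nu\otimes\nu$. This yields
\begin{align*}
\E\big[(O^\eta)^2\one_{\Omega_R}\big]
&\le2\int_{\{|W_+z|\le R\}}\int_{\{|W_-y|\le R\}}\la W_-y,W_+z\ra^2\,\nu(dy)\,\nu(dz)\\
&\le CR^{4-2\al}N^{-\al/2}.
\end{align*}
Now $\P(|q(X^\eta)|<a\tau)\le\P(|D^\eta|\le2a\tau)+\P(|O^\eta|>a\tau)$. Chebyshev's inequality and the limit $\eta\to0$ give \eqref{eq:anti}.

{\it Step 4: comparison with the noise.} Fix $\e$. By \eqref{eq:moment} and \eqref{eq:move} there is $\Lambda$, independent of $N$ and $\tau$, such that, with $\delta=\Lambda\tau^{2/\al}$,
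$$\mu\{x:\max(F(x),F(S(\tau)x))>\Lambda\}<\e/2,\qquad\rho_t\{F>\delta/2\}<\e/2\quad(t\le\tau).$$
Fix $a$ and $R$ so that the first two terms on the right of \eqref{eq:anti} add up to less than $\e/4$. Let $M$ be given. Since $2/\al>1$, we can choose $\tau<\e$ with $a\tau/\delta\ge M+1$. Finally we choose $N$ large. By \eqref{eq:anti}, the set
$$G=\{x:\ F(x)\le\Lambda,\ F(S(\tau)x)\le\Lambda,\ |q(x)|\ge a\tau\}$$
then has measure greater than $1-\e$. We have
$$F(z+y)-F(z)=2\la Wz,Wy\ra+F(y).$$
If $F(z)\le\Lambda+\delta$, the first term on the right has scale at most $4N^{-1/2}\sqrt{\Lambda+\delta}$ under every $\rho_t$. For large $N$ its modulus therefore exceeds $\delta/2$ with probability less than $\e/2$. So Lemma \ref{lem:reach} applies to every $x\in G$, and shows that $x$ $\e$-reaches at least $M$ of the sets $C_k(F,\delta)$. We conclude by Lemma \ref{lem:select}, with $K=4$.
\end{proof}

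\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Propositions \ref{prop:small}, \ref{prop:unbounded} and \ref{prop:bounded}, the semigroup sweeps out unless $\al\ge1$ and $d=\dim\X<\infty$. Assume both of these.

Let $E_0$ be the annihilator in $E$ of $\{\xi\in E^*:\|\xi\|=0\}$. It has dimension $d$ and is invariant under $(S(t))$. By separability it carries $\mu$ and every $\rho_t$. We identify it with $\R^d$ and write $S(t)=e^{tB}$ on it, so that $\mathcal A=B^*$. As $\widehat\mu$ is integrable on $\R^d$, the measure $\mu$ has a density.

The functions $n_h/h$ are symbols of symmetric $\al$-stable laws on $\R^d$, and $n_h(\xi)/h\le C|\xi|^\al$. Their spectral measures thus have bounded mass. So along some sequence $h\to0$ they converge, locally uniformly, to the symbol $\psi$ of a symmetric $\al$-stable law. Passing to the limit in $n_{kh}(\xi)=\sum_{i<k}n_h(T_{ih}\xi)$ gives
$$n_t(\xi)=\int_0^t\psi(e^{sB^*}\xi)\,ds.$$
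We are therefore in the setting of Section \ref{sec:finite}, and non-degeneracy means that $\psi(\xi)>0$ for $\xi\ne0$. In that case $\psi(\xi)\ge c|\xi|^\al$, so \eqref{eq:sector} holds and Theorem \ref{thm:finite} gives convergence.

Suppose instead that $\psi(\xi)=0$ for some $\xi\ne0$. Since $\psi^{1/\al}$ is a seminorm, $n_t(\xi)\le Ct^{1+\al}$ for $t\leq1$. Exponential stability gives $\mathcal A\xi\ne0$, so that $\|T_t\xi-\xi\|^\al\ge ct^\al$ for small $t$. Thus \eqref{eq:S} fails, and $(P_t)$ sweeps out.
\end{proof}

\begin{example}[The stochastic heat equation]
Consider $dX=\Delta X\,dt+dL$ in $L^2(0,1)$ with Dirichlet boundary conditions. Let $L$ be any symmetric $\al$-stable noise, possibly cylindrical, for which there is an invariant measure and which excites infinitely many Fourier modes. These modes are eigenvectors of $T_t$ with eigenvalues $e^{-\pi^2k^2t}$. For every $\al<2$, Proposition \ref{prop:small} or \ref{prop:unbounded} shows that the transition semigroup sweeps out. For Gaussian space-time white noise the semigroup is symmetric, and converges pointwise on $L^p(\mu)$ for all $p>1$.
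\end{example}

We finish by recording what the same tools give for $\al=2$, where $\X$ is a Hilbert space and the dimension plays no role. The convergence statement is also a consequence of \cite{LMX}.

\begin{proposition}
Let $\al=2$. Suppose that the drift is exponentially stable and that $(T_t)$ is normal. If $|\Im z|\le C|\Re z|$ on the spectrum of $\mathcal A$, then $(P_t)$ converges pointwise on $L^p(\mu)$ for all $p>1$. Otherwise it sweeps out.
\end{proposition}

\begin{proof}
On $L^2(\mu)$ the operator $P_t$ is the second quantisation of $T_t$; see \cite{CMG, vN, AvN}. Its generator is therefore normal, with spectrum contained in the closure of the set of finite sums of points of $\sigma(\mathcal A)$, the empty sum included. If $\sigma(\mathcal A)$ lies in a sector as stated, then so does this set. On such a sector $\int_0^\infty|(t\partial_t)^ke^{tz}|^2\,dt/t$ is bounded for each $k\geq1$. By the spectral theorem, Proposition \ref{prop:app} applies with $K=E$. Convergence is clear on the dense span of the functions $e^{i\la\cdot,\xi\ra}$, and follows in general.

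Conversely, suppose that $(P_t)$ does not sweep out. Applied to approximate eigenvectors, \eqref{eq:S} gives $|e^{tz}-1|^2\le C_0(1-|e^{tz}|^2)$ for $z\in\sigma(\mathcal A)$ and $t\le t_0$. If $|\Im z|\ge1/t_0$, the choice $t=1/|\Im z|$ yields $|\Im z|\sin^21\le2C_0|\Re z|$. For the remaining $z$ we use that $\Re z\le-c$, by exponential stability.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether \eqref{eq:sector} implies pointwise convergence on $L^1$, even for $B=0$ and real $\psi$. Nor do we have a criterion on Banach spaces that covers all infinitely divisible invariant measures, or even all Gaussian ones.
\end{remark}

\appendix
\section{A local maximal inequality}

\begin{proposition}\label{prop:app}
Let $(\Omega,m)$ be a $\sigma$-finite measure space. Let $(P_t)$ be a positive $C_0$-semigroup on $L^1(m)$ whose norms on $L^1$ and $L^\infty$ are at most $e^{\kappa t}$. Let $K\subseteq\Omega$ be measurable. Suppose that for every $f\in L^2(m)$ the map $t\mapsto P_tf$ is smooth from $(0,1]$ to $L^2(K)$, and that
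$$\int_0^1\|(t\partial_t)^kP_tf\|_{L^2(K)}^2\,\frac{dt}t\le C_k\|f\|_2^2,\qquad k\ge1.$$
Then $\|\sup_{t\in J}|P_tf|\|_{L^p(K)}\le C_p\|f\|_p$ for all $1<p<\infty$, uniformly over countable sets $J\subset(0,1]$.
\end{proposition}

\begin{proof}
Let $f=\one_A$ with $m(A)<\infty$, and fix $k\ge1$. Choose a version of $u(s)=P_{e^s}f(x)$, $s\le0$, that is smooth in $s$ for almost all $x\in K$. Then
$$\sup_{s\le0}|u^{(k)}(s)|^2\le\int_{-\infty}^0\big(|u^{(k)}|^2+|u^{(k+1)}|^2\big)\,ds=:G(x)^2,$$
and $\int_KG^2\,dm\le Cm(A)$ by hypothesis. Put $Mf=\sup_{0<t\le1}t^{-1}\int_0^tP_rf\,dr$. The Hopf--Dunford--Schwartz theorem \cite[Section VIII.7]{DS}, applied to $e^{-\kappa t}P_t$, gives $m\{Mf>\lambda\}\le Cm(A)/\lambda$.

Take $\varphi\in C_c^\infty(-1,0)$ with integral one and with vanishing moments of orders $1,\dots,k-1$. For $0<\delta\le1$, Taylor's formula gives
$$|u(s)|\le\Big|\int u(s+\delta r)\varphi(r)\,dr\Big|+C\delta^kG(x)\le C\delta^{-1}Mf(x)+C\delta^kG(x).$$
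For $0<\lambda<1$ choose $\delta=\lambda^{1/(2k+1)}$. With $p_k=1+1/(2k+1)$ we obtain
$$m\Big\{x\in K:\ \sup_{t\in J}P_tf(x)>\lambda\Big\}\le C\Big(\frac1{\delta\lambda}+\frac{\delta^{2k}}{\lambda^2}\Big)m(A)=2C\lambda^{-p_k}m(A).$$
As the supremum is bounded by $e^{|\kappa|}$, an estimate of this form holds for all $\lambda>0$. The maximal operator is thus of restricted weak type $(p_k,p_k)$, and it is bounded on $L^\infty$. By Marcinkiewicz interpolation it is bounded on $L^p$ for $p>p_k$. Since $p_k\to1$, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvN} D. Applebaum and J. van Neerven, {\it Second quantisation for skew convolution products of measures in Banach spaces}, Electron. J. Probab. {\bf 19} (2014).

\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, {\it Almost everywhere convergence of convolution powers}, Ergodic Theory Dynam. Systems {\bf 14} (1994).

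\bibitem{Bo} V. I. Bogachev, {\it Ornstein--Uhlenbeck operators and semigroups}, Russian Math. Surveys {\bf 73} (2018).

\bibitem{BRS} V. I. Bogachev, M. R\"ockner and B. Schmuland, {\it Generalized Mehler semigroups and applications}, Probab. Theory Related Fields {\bf 105} (1996).

\bibitem{CCS} V. Casarino, P. Ciatti and P. Sj\"ogren, {\it On the maximal operator of a general Ornstein--Uhlenbeck semigroup}, Math. Z. {\bf 301} (2022).

\bibitem{CMG} A. Chojnowska-Michalik and B. Goldys, {\it Nonsymmetric Ornstein--Uhlenbeck semigroup as second quantized operator}, J. Math. Kyoto Univ. {\bf 36} (1996).

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{DS} N. Dunford and J. T. Schwartz, {\it Linear Operators, Part I}, Interscience, 1958.

\bibitem{FR} M. Fuhrman and M. R\"ockner, {\it Generalized Mehler semigroups: the non-Gaussian case}, Potential Anal. {\bf 12} (2000).

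\bibitem{LMX} C. Le Merdy and Q. Xu, {\it Maximal theorems and square functions for analytic operators on $L^p$-spaces}, J. London Math. Soc. {\bf 86} (2012).

\bibitem{Lin} W. Linde, {\it Probability in Banach Spaces: Stable and Infinitely Divisible Distributions}, Wiley, 1986.

\bibitem{Los} V. Losert, {\it The strong sweeping out property for convolution powers}, Ergodic Theory Dynam. Systems {\bf 21} (2001).

\bibitem{MN} G. Mauceri and L. Noselli, {\it The maximal operator associated to a non-symmetric Ornstein--Uhlenbeck semigroup}, J. Fourier Anal. Appl. {\bf 15} (2009).

\bibitem{Mu} B. Muckenhoupt, {\it Poisson integrals for Hermite and Laguerre expansions}, Trans. Amer. Math. Soc. {\bf 139} (1969).

\bibitem{vN} J. van Neerven, {\it Nonsymmetric Ornstein--Uhlenbeck semigroups in Banach spaces}, J. Funct. Anal. {\bf 155} (1998).

\bibitem{Pesz} S. Peszat, {\it L\'evy--Ornstein--Uhlenbeck transition semigroup as second quantized operator}, J. Funct. Anal. {\bf 260} (2011).

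\bibitem{PZ} S. Peszat and J. Zabczyk, {\it Stochastic Partial Differential Equations with L\'evy Noise}, Cambridge University Press, 2007.

\bibitem{Rota} G.-C. Rota, {\it An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. {\bf 68} (1962).

\bibitem{Sj} P. Sj\"ogren, {\it On the maximal function for the Mehler kernel}, in: Harmonic Analysis (Cortona, 1982), Lecture Notes in Math. 992, Springer, 1983.

\bibitem{Stein} E. M. Stein, {\it Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{WYZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, {\it The Lebesgue differentiation theorem in infinite dimensions}, arXiv:2612.15441.

\end{thebibliography}

\end{document}
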